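# Cutoff Profiles for One-sided Transposition Shuffles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bate, Connor and Matheau-Raven proved that the one-sided transposition shuffle has a cutoff at time $n\log n$, with bounds that differ by $n\log\log n$. We show that after $n\log n-n\log\log n+cn$ steps its total variation and separation distances both tend to $1-\exp(-e^{-c})$. We then let the right hand have an arbitrary distribution, and give a formula for the total variation distance whose error tends to zero uniformly in that distribution and in time. This yields a necessary and sufficient condition for cutoff, and the profile for every power weight. It also yields the profile of $k$-star transpositions, which differs from the conjectured one. The main tool is an $\ell^1$ bound for the idempotents attached to standard Young tableaux. A separate marking argument gives the profile of one-sided $k$-transpositions for all $k=o(n)$.

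*Keywords and phrases:* Mixing time; Cutoff profile; Jucys–Murphy elements; Young tableaux; Separation distance

## 1 Introduction

Number the positions in a deck of cards by $[n]=\{1,\dots,n\}$, starting at the bottom. In the *one-sided transposition shuffle* $P_n$, the right hand picks a uniform position $j\in[n]$, the left hand picks a uniform position in $[j]$, and the two cards are exchanged. Bate, Connor and Matheau-Raven [2] introduced this walk on $S_n$ and found its eigenvalues. They showed that, for large $c$, it is nearly mixed at time $n\log n+cn$ and far from mixed at time $n\log n-n\log\log n-cn$. They proved similar bounds when the right hand picks $j$ with probability proportional to $j^\alpha$. Matheau-Raven [12] established a separation cutoff for $P_n$ at time $n\log n$.

More is known for other transposition shuffles. Teyssier [17] found the limit profile of the random transposition shuffle of Diaconis and Shahshahani [5], and Nestoridi [13] found that of star transpositions. Jain and Sawhney [10] and Jain and Nestoridi [9] respectively approximated the full laws of these two walks, and deduced hitting time theorems. Separation profiles for several chains appear in [7].

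Arfaee and Nestoridi [1] proved cutoff for $k$-star transpositions, which interpolate between the star and random shuffles, and conjectured the profile when $k$ is proportional to $n$. Nestoridi, Peng and Wong [14] studied a $k$-transposition version of $P_n$ and asked for its profile, even in the case $k=1$.

We work with the following class, which contains the unbiased and biased shuffles of [2] and the shuffles of [1].

**Definition 1.** A *weighted one-sided shuffle* is a distribution $P$ on $S_n$ given by
$$P((i\,j))=p_j\quad(1\le i<j\le n),\qquad P(id)=h=1-\sum_{j=2}^n(j-1)p_j,$$
where $p_j\ge0$, $p_n>0$ and $h\ge1/n$.

If the right hand picks $j$ with probability $w_j$, where $w_n>0$, and the left hand is uniform on $[j]$, then $p_j=w_j/j$ and $h\geq1/n$ holds automatically. The weights may depend on $n$ in any way.

Let $\pi$ be the uniform distribution on $S_n$, and write
$$d(t)=\|P^t-\pi\|_{\rm TV},\qquad {\rm sep}(t)=\max_\sigma\,(1-n!P^t(\sigma)).$$
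Both are non-increasing in $t$, and $d\le{\rm sep}$. Let $t^{\rm mix}(\varepsilon)$ be the first time at which $d(t)<\varepsilon$. A sequence of shuffles has a *cutoff* if $t^{\rm mix}(\varepsilon)\sim t^{\rm mix}(1/4)$ for all $\varepsilon\in(0,1)$. Non-integer numbers of steps are rounded down.

**Theorem 2.** *For the shuffle $P_n$ and any $c\in\mathbb R$, at time $t=n\log n-n\log\log n+cn$,*
$$\lim_{n\to\infty}d(t)=\lim_{n\to\infty}{\rm sep}(t)=1-e^{-e^{-c}}.$$

Our main result covers all weights. For $2\le j\le n$ put
$$\gamma_j=jp_j+\sum_{m>j}p_m,\qquad a_j=e^{-t\gamma_j},\qquad\Lambda(t)=\sum_{j=2}^na_j,$$
and let $a_1=0$. One may think of $a_j$ as the chance that card $j$ has not yet moved. Let $U,B\subseteq[n]$ be independent random sets that contain each $j$ independently, with probabilities $a_j$ and $1/n$ respectively. Let $\nu_t$ be the law of a permutation chosen uniformly among those fixing $U$ pointwise. Let $D(t)$ be the total variation distance between the laws of $U\cup B$ and $B$. Explicitly,
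$$D(t)=\mathbb E\Big[\Big(1-\prod_{j\in B}\big(1+(n-1)a_j\big)\prod_{j\notin B}(1-a_j)\Big)_+\Big].\tag{1}$$

**Theorem 3.** *The following limits hold as $n\to\infty$, uniformly over all weighted one-sided shuffles on $n$ cards.*

*(a) For each fixed $A$, $\ \sup_{t:\Lambda(t)\le A}\|P^t-\nu_t\|_{\rm TV}\to0$.*

*(b) $\sup_{t\ge0}|d(t)-D(t)|\to0$.*

**Corollary 4.** *Let $\gamma_*=\min_j\gamma_j$, and let the real number $t_*$ solve $\Lambda(t_*)=1$. Along any sequence of weighted one-sided shuffles,*
$$t^{\rm mix}(\varepsilon)=t_*+O_\varepsilon(1/\gamma_*),$$
*and there is a cutoff if and only if $\gamma_*t_*\to\infty$.*

By the theorem of Caputo, Liggett and Richthammer [3], $\gamma_*$ is the spectral gap. So Peres' product condition characterises cutoff in this class.

The form of $\nu_t$ is borrowed from [10], where the law of $U$ is exchangeable, and the idea of isolating finitely many representations comes from [17]. Those papers, like [1, 9, 13], control their errors in $\ell^2$. This is not enough here: at the time in Theorem 2, the partition $(n-1,1)$ alone contributes order $\log n$ to the squared $\ell^2$ distance. We therefore estimate the spectral projections in $\ell^1$.

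Regard signed measures on $S_n$ as elements of the group algebra, with norm $\|f\|=\sum_\sigma|f(\sigma)|$. For a partition $\lambda\vdash n$, let $d_\lambda$ be the dimension of the Specht module $S^\lambda$, and let $\bar\lambda$ be $\lambda$ with its first row removed. Each standard Young tableau $T$ of shape $\lambda$ indexes a unit vector $v_T$ of Young's orthogonal basis of $S^\lambda$, and an idempotent
$$E_T(\sigma)=\frac{d_\lambda}{n!}\langle\sigma v_T,v_T\rangle.$$
Cauchy–Schwarz gives $\|E_T\|\le\sqrt{d_\lambda}$. The following improvement, proved in the Appendix, has no dependence on $n$.

**Lemma 5.** *If $T$ has shape $\lambda$ and $\lambda_1=n-k$, then $\|E_T\|\le9^k\sqrt{d_{\bar\lambda}}$.*

Section 2 proves Theorem 3(a), and Section 3 deduces Theorem 3(b) and Corollary 4. Section 4 computes the profiles for power weights and for $k$-star transpositions. Section 5 treats one-sided $k$-transpositions by a probabilistic argument, and contains Theorem 2 as the case $k=1$.

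## 2 Approximating the Shuffle

Throughout this section $A\ge1$ is fixed and $\Lambda(t)\le A$. All estimates are uniform in $P$ and $t$. Implied constants may depend on $A$ and on any other parameter described as fixed.

### 2.1 Eigenvalue Analysis

For a standard tableau $T$, let $c_j=c_j(T)$ be the column index minus the row index of the box containing $j$. Let $S(T)$ be the set of entries outside the first row, and call $k(T)=|S(T)|$ the *level* of $T$. The transpose of $T$ is $T'$.

We use the following standard facts [15]. The Jucys–Murphy elements $X_j=\sum_{i<j}(i\,j)$ commute. In any orthogonal $S_n$-module, $E_T$ is the orthogonal projection onto the joint eigenspace on which $X_j=c_j(T)$ for all $j$. Also $\sum_TE_T=id$ and $E_{T'}(\sigma)={\rm sgn}(\sigma)E_T(\sigma)$, so $\|E_{T'}\|=\|E_T\|$. By Cauchy–Schwarz and Plancherel,
$$\Big\|\sum_T\epsilon_TE_T\Big\|^2\le\sum_Td_{{\rm shape}(T)}\,\epsilon_T^2\tag{2}$$
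for any real coefficients $\epsilon_T$.

Since $P=h\cdot id+\sum_jp_jX_j$, we have $P^t=\sum_T{\rm eig}(T)^tE_T$ with ${\rm eig}(T)=1-\gamma(T)$, as in [1, 2]. Here, together with a companion quantity,
$$\gamma(T)=\sum_jp_j(j-1-c_j),\qquad\eta(T)=\sum_jp_j(j-1-|c_j|).$$
Note that $\eta(T')=\eta(T)\le\gamma(T)$ and $|{\rm eig}(T)|\le1-\eta(T)$. For $J\subseteq\{2,\dots,n\}$,
$$\sum_{i\in J}\gamma_i=\sum_jp_j\big(j\mathbf 1_J(j)+|J\cap[j-1]|\big).\tag{3}$$
In particular $\sum_i\gamma_i=2(1-h)\le2$.

Put $b_m=\sum_{j>m}p_j$, so that $\gamma_i\ge b_m$ whenever $i\le m$. The first lemma collects what we need from the hypothesis $\Lambda(t)\le A$.

**Lemma 6.**

*(a) For every $J$, $\ t\sum_{i\in J}\gamma_i\ge|J|\log n-O(n)$. In particular $t\ge\frac12n\log n-O(n)$.*

*(b) If $1\le m<n$ and $q=1-m/n$, then $e^{-tb_m}\le(A/qm)^q$.*

*(c) If $m\le n/\log n$, then $e^{-tb_m}=O(n^{-1}\log n)$. Moreover $\sum_ja_j/(j-1)=O(n^{-1}\log^2n)$.*

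*Proof.* Jensen's inequality gives $t\sum_{i\in J}\gamma_i\ge|J|\log(|J|/A)$, and (a) follows because $|J|\log(n/|J|)\le n$.

For (b), let $r_j=m/(j(j-1))$ for $j>m$. Then $r_j\le1/m$ and $\sum_jr_j=q$. Comparing coefficients of each $p_l$ shows that $b_m=\sum_{j>m}r_j\gamma_j$. By Jensen's inequality,
$$e^{-tb_m/q}\le\sum_{j>m}\frac{r_j}q\,a_j\le\frac A{qm}.$$

For (c), apply (b) at $m_0=\lfloor n/\log n\rfloor$ and use the monotonicity of $b_m$. Then split the sum at $m_0$. ∎

Next we compare the eigenvalue of $T$ with the rates of the cards in $S(T)$. Define $\gamma_i^{(m)}=\gamma_i$ for $i>m$, and $\gamma_i^{(m)}=b_m$ for $i\le m$.

**Lemma 7.** *Let $S=S(T)$ have size $k\geq1$, and let $m\ge2k$. Then*
$$0\le\sum_{i\in S}\gamma_i-\gamma(T)\le2k\sum_{i\in S}p_i,\qquad\eta(T)\ge\Big(1-\frac{2k}m\Big)\sum_{i\in S}\gamma_i^{(m)}.$$

*Proof.* Let $k_j=|S\cap[j]|$. If $j\notin S$ then $c_j=j-1-k_j\ge0$, so $p_j$ has coefficient $k_j$ in each of $\gamma(T)$, $\eta(T)$ and $\sum_{i\in S}\gamma_i$.

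If $j\in S$ then $|c_j|\le k_j$. The coefficient of $p_j$ in $\sum_{i\in S}\gamma_i$ is $j-1+k_j$, and its coefficients in $\gamma(T)$ and $\eta(T)$ are smaller than this by between $0$ and $2k_j$. This proves the first claim.

For the second, discard the non-negative terms of $\eta(T)$ with $j\le m$, and use $2k_j\le(2k/m)(j-1+k_j)$ for $j>m$. ∎

### 2.2 Upper Bound Analysis

We now show that only tableaux of bounded level matter. Put $\delta=2^{-12}$. Call a partition *large* if its first row or first column has at least $(1-\delta)n$ boxes, and *small* otherwise. Define the set of *good* indices by
$$\mathcal G=\{j>\sqrt n:\ t\gamma_j\le\log^2n\}.$$

#### Large Partitions

**Lemma 8.** *There is a constant $C=C(A)$ such that, for $0\le k\le\delta n$,*
$$\sum_{k(T)=k}e^{-t\eta(T)}\|E_T\|\le\frac{C^k}{(k!)^{1/8}}.$$
*For fixed $k$, the terms with $S(T)\not\subseteq\mathcal G$ contribute $o(1)$. Also $\sum_{i\notin\mathcal G}a_i=o(1)$.*

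*Proof.* The case $k=0$ is trivial. Otherwise take $m=\lceil\sqrt{kn}\rceil\le2\sqrt{kn}$ and $\theta=2k/m\le2\sqrt{k/n}$, and set $\tilde a_i=\exp(-(1-\theta)t\gamma_i^{(m)})$. Lemma 7 gives $e^{-t\eta(T)}\le\prod_{i\in S(T)}\tilde a_i$. By Lemma 6(b),
$$\sum_ie^{-t\gamma_i^{(m)}}\le A+2Am^{m/n}\le3An^{2\sqrt{k/n}}.$$
Hölder's inequality then yields
$$\sum_i\tilde a_i\le3An^{4\sqrt{k/n}}=O(k^{1/8}).$$
For the last step, $n^{4\sqrt{k/n}}$ is bounded when $k\le\sqrt n$, and is at most $n^{1/16}\le k^{1/8}$ when $\sqrt n\le k\le\delta n$.

A tableau with $S(T)=S$ is determined by its part below the first row. There are at most $2^k$ partitions $\mu\vdash k$, and each has $d_\mu\le\sqrt{k!}$. So Lemma 5 gives
$$\sum_{S(T)=S}\|E_T\|\le9^k\sum_{\mu\vdash k}d_\mu^{3/2}\le18^k(k!)^{3/4}.$$
The sum in the lemma is therefore at most $18^k(k!)^{3/4}(\sum_i\tilde a_i)^k/k!$. The first claim follows from $k^k\le e^kk!$.

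For fixed $k\ge1$, Lemma 6(c) gives
$$\sum_{i\notin\mathcal G}\tilde a_i\le m\,O(n^{-1}\log n)^{1-\theta}+ne^{-(1-\theta)\log^2n}=o(1).$$
Since $a_i\le\tilde a_i$, both remaining claims follow. ∎

**Lemma 9.** *For fixed $K$, $\ \sum_{k(T')\le K}|{\rm eig}(T)|^t\|E_T\|=o(1)$.*

*Proof.* We have ${\rm eig}(T)=1-\gamma(T)=-(1-2h-\gamma(T'))$. Hence
$$|{\rm eig}(T)|^t\le e^{-t\gamma(T)}+e^{-2ht}e^{-t\eta(T')}.$$
By Lemma 8 the second terms contribute $O(e^{-2ht})$, and $ht\to\infty$ by Lemma 6(a).

For the first terms, note that every $c_j(T)\le K$. With $m=\lfloor n/2\rfloor$, Lemma 6(b) gives $t\gamma(T)\ge(m-K)tb_m\ge n$ for large $n$. There are only $n^{O(1)}$ such tableaux, and each has $\|E_T\|=O(1)$. ∎

#### Small Partitions

For very lazy shuffles, the $\ell^2$ contribution of small partitions can be inflated by the rare event that too few transpositions are made. We remove this event by conditioning.

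Let $N_j$ count the steps up to time $t$ that apply some $(i\,j)$ with $i<j$. Because the $X_j$ commute, the conditional law of the walk given $N=(N_j)$ is
$$\mu_N=\prod_j\Big(\frac{X_j}{j-1}\Big)^{N_j}=\sum_T\epsilon_TE_T,\qquad\epsilon_T=\prod_j\Big(\frac{c_j}{j-1}\Big)^{N_j}.$$
The steps are independent, so $\mathbb E|\epsilon_T|=(1-\eta(T))^t$. Define the event
$$G=\Big\{\sum_j\big(\tfrac23\mathbb EN_j-N_j\big)_+\le2n\Big\}.$$
For each $J$, the variable $N_J=\sum_{j\in J}N_j$ is binomial, so $\mathbb Ee^{-N_J/2}\le e^{-\mathbb EN_J/3}$. Thus $\mathbb P(N_J<\frac23\mathbb EN_J-2n)\le e^{-n}$. A union bound over $J$ gives $\mathbb P(G^c)\le(2/e)^n$.

**Lemma 10.** *On $G$, every tableau $T$ of small shape $\lambda$ satisfies $d_\lambda|\epsilon_T|\le\exp(-\frac\delta{18}n\log n+O(n))$.*

*Proof.* Let $\ell_j$ be the larger of the lengths of the first row and first column in the part of $T$ filled by $[j]$. Then $|c_j|\le\ell_j-1$. Put
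$$y_j=\min\Big\{2,\ \log\frac{j-1}{|c_j|}\Big\},\qquad\text{so that}\qquad(j-1)y_j\ge j-1-|c_j|\ge j-\ell_j.$$

Let $Q$ be the set of entries outside the first ten rows and the first ten columns. If $j\in Q$ then $|c_j|\le(j-1)/11$, so $(j-1)y_j=2(j-1)\ge j+|Q\cap[j-1]|$. For every $j$ we have $j-\ell_j\ge|Q\cap[j-1]|$. By (3),
$$\sum_j(j-1)p_jy_j\ge\sum_{i\in Q}\gamma_i.\tag{4}$$

Next let $R=\{j\ge2:\ell_j=\ell_{j-1}\}$. Then $|R\cap[j]|=j-\ell_j$, and $|R|>\delta n$ because $\lambda$ is small.

Suppose $j\in R$ and put $u=|c_j|+1$. We claim that $j\ge2u-1$. By symmetry, assume $c_j\ge0$. If $j$ lies below the first row, then the first two rows of the part filled by $[j]$ both have length at least $u$. If $j$ lies in the first row, then that row has length $u$, and the first column must already have had length at least $u$. This proves the claim. As $\ell_j\ge u$, we obtain
$$j-1-|c_j|=j-u\ge\tfrac13(2j-\ell_j-1)=\tfrac13\big(j+|R\cap[j-1]|\big).$$
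For $j\notin R$ we have $j-\ell_j=|R\cap[j-1]|$. By (3) again,
$$\sum_j(j-1)p_jy_j\ge\tfrac13\sum_{i\in R}\gamma_i.\tag{5}$$

Combine (4) and (5) with weights $3/4$ and $1/4$, and apply Lemma 6(a). On $G$ this gives
$$-\log|\epsilon_T|\ge\sum_jN_jy_j\ge\tfrac23t\sum_j(j-1)p_jy_j-4n\ge\Big(\frac{|Q|}2+\frac{\delta n}{18}\Big)\log n-O(n).$$

Finally, a tableau of shape $\lambda$ is determined by assigning each entry to one of ten rows, one of ten columns, or the remaining diagram, and then choosing a standard filling of that diagram. Hence $d_\lambda\le21^n\sqrt{|Q|!}\le21^nn^{|Q|/2}$. ∎

Fix $K$, and let $E_{>K}$ be the sum of the $E_T$ with $k(T)>K$ and $k(T')>K$. Lemma 5, applied to the remaining tableaux, shows that $\|E_{>K}\|=n^{O(1)}$. We estimate $\|P^tE_{>K}\|\le\mathbb E\|\mu_NE_{>K}\|$ in three parts.

- The event $G^c$ contributes at most $(2/e)^nn^{O(1)}$.
- On $G$, small partitions contribute $o(1)$, by (2), Lemma 10 and the fact that $n$ has at most $2^n$ partitions.
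- For large partitions, use the triangle inequality, the bound $\mathbb E|\epsilon_T|\le e^{-t\eta(T)}$, and Lemma 8 applied to $T$ or $T'$.

Together with Lemma 9, this proves
$$\Big\|\sum_{k(T)>K}{\rm eig}(T)^tE_T\Big\|\le2\sum_{k>K}\frac{C^k}{(k!)^{1/8}}+o(1).\tag{6}$$

### 2.3 The Leading Terms

Let $u_I$ be the uniform distribution on the permutations fixing $I$ pointwise. Write
$$a_S=\prod_{i\in S}a_i,\qquad F_S=\sum_{I\subseteq S}(-1)^{|S\setminus I|}u_I,\qquad E_S=\sum_{S(T)=S}E_T.$$
Expanding the definition of $\nu_t$ gives
$$\nu_t=\sum_Sa_SF_S,\qquad\sum_{|S|=k}a_S\|F_S\|\le\frac{(2A)^k}{k!}.\tag{7}$$
We match this expansion with that of $P^t$, one level at a time. In this subsection $k\ge1$ is fixed.

For $k$-tuples $\mathbf x,\mathbf y$, each with distinct entries in $[n]$, let $u_{\mathbf{xy}}$ be uniform on $\{\sigma:\sigma\mathbf x=\mathbf y\}$. For $n\times n$ matrices $M_1,\dots,M_k$ define the symmetric multilinear expression
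$$Z(M_1,\dots,M_k)=\sum_{\mathbf x,\mathbf y}\prod_{r=1}^kM_r(x_r,y_r)\,u_{\mathbf{xy}}.$$
We write $|\cdot|_1$ and $|\cdot|_2$ for entrywise norms. Clearly $\|Z(M_1,\dots,M_k)\|\le\prod_r|M_r|_1$.

Let $e_j$ be the standard basis of $\mathbb R^n$. Let $\bar e$ and $\bar e_j$ be the uniform probability vectors on $[n]$ and $[j-1]$. Put
$$g_j=e_j-\bar e_j,\qquad V_j=g_jg_j^{\sf T},\qquad W_j=(e_j-\bar e)(e_j-\bar e)^{\sf T}.$$
The matrices $V_j$ and $W_j$ have zero row and column sums, and $\ell^1$ norm at most $4$.

**Lemma 11.** *If $|S|=k$ and $\min S>\sqrt n$, then $\|E_S-Z(V_i:i\in S)\|=O(n^{-1/2})$.*

This is proved in the Appendix. Its counterpart for $F_S$ is elementary.

**Lemma 12.** *If $|S|=k$, then $\|F_S-Z(W_i:i\in S)\|=O(1/n)$.*

*Proof.* Expand each $W_i$ as $e_ie_i^{\sf T}-e_i\bar e^{\sf T}-\bar ee_i^{\sf T}+\bar e\bar e^{\sf T}$. In a resulting term, let $I$ be the set of $i$ for which $e_ie_i^{\sf T}$ was chosen.

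Suppose that the last argument is $\phi\bar e^{\sf T}$, with $\phi$ a probability vector. For fixed $(k-1)$-tuples $\mathbf x,\mathbf y$, summing over the last coordinates gives
$$\Big(1-\frac{k-1}n\Big)\Big(1-\sum_{r<k}\phi(x_r)\Big)u_{\mathbf{xy}}.$$
Independent samples from the left factors of two different arguments agree with probability at most $1/n$. So deleting this argument changes the term by $O(1/n)$. The same holds for an argument $\bar e\phi^{\sf T}$.

Deleting all arguments outside $I$ leaves $u_I$. The signs of the terms with a given $I$ add up to $(-1-1+1)^{|S\setminus I|}$. ∎

The matrices $V_j$ and $W_j$ need not be close, but the difference disappears on averaging.

**Lemma 13.** *We have*
$$\Big\|\sum_{S\subseteq\mathcal G,\ |S|=k}a_S\big(Z(V_i:i\in S)-Z(W_i:i\in S)\big)\Big\|=o(1).$$

*Proof.* We first show that if $M$ has zero row and column sums, then
$$\|Z(M_1,\dots,M_{k-1},M)\|\le(k+\sqrt{2n})\,|M|_2\prod_{r<k}|M_r|_1.\tag{8}$$
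Fix $(k-1)$-tuples $\mathbf x,\mathbf y$ and put $n'=n-k+1$. The sum over the last coordinates has density $n'\sum_{x\notin\mathbf x}M(x,\sigma x)$ with respect to $u_{\mathbf{xy}}$. Under $u_{\mathbf{xy}}$, this density has mean
$$\sum_{x\notin\mathbf x,\,y\notin\mathbf y}M(x,y)=\sum_{x\in\mathbf x,\,y\in\mathbf y}M(x,y),$$
which is at most $k|M|_2$ in absolute value. Hoeffding's formula [8] says that $\sum_xM'(x,\sigma x)$, for a uniform bijection $\sigma$ between two sets of size $n'$, has variance $|M''|_2^2/(n'-1)$, where $M''$ is $M'$ with its rows and columns centred. So the density has variance at most $2n|M|_2^2$, and (8) follows.

Now write the sum in the lemma over ordered tuples of distinct good indices, and replace $V$ by $W$ one argument at a time. Sum first over the index being replaced. It then suffices to prove
$$\|Z(M_1,\dots,M_{k-1},M)\|=o(1)\quad\text{for}\quad M=\sum_{j\in J}a_j(V_j-W_j),$$
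uniformly over $J\subseteq\mathcal G$ and $|M_r|_1\le4$.

Fix $\varepsilon\in(0,1)$ and write $M=M^++M^-$, where $M^+$ collects the terms with $j>(1-\varepsilon)n$. Since $|V_j-W_j|_1\le4|\bar e-\bar e_j|_1=8(n-j+1)/n$, we have $|M^+|_1\le8A(\varepsilon+1/n)$.

For $j\le(1-\varepsilon)n$, Lemma 6(b) gives $a_j=O(n^{-\varepsilon})$. We have
$$V_j-W_j=e_j(\bar e-\bar e_j)^{\sf T}+(\bar e-\bar e_j)e_j^{\sf T}+\bar e_j\bar e_j^{\sf T}-\bar e\bar e^{\sf T}.$$
Using the orthogonality of the $e_j$ and Lemma 6(c),
$$|M^-|_2\le2\Big(\sum_{j\le(1-\varepsilon)n}\frac{a_j^2}{j-1}\Big)^{1/2}+2\sum_j\frac{a_j}{j-1}=o(n^{-1/2}).$$
Apply the $\ell^1$ bound to $M^+$ and (8) to $M^-$. Then let $n\to\infty$, followed by $\varepsilon\to0$. ∎

*Proof of Theorem 3(a).* Level zero contributes $\pi$ to both $P^t$ and $\nu_t$. Consider a fixed level $k\ge1$. By Lemma 8, sets $S\not\subseteq\mathcal G$ contribute $o(1)$ to both expansions.

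If $S=S(T)\subseteq\mathcal G$, then $tp_i\le n^{-1/2}\log^2n$ for each $i\in S$. Lemma 7 gives $t\gamma(T)=t\sum_{i\in S}\gamma_i+o(1)$. Also $t\gamma(T)^2\le k^2t^{-1}\log^4n=o(1)$. Hence ${\rm eig}(T)^t=(1+o(1))a_S$. By Lemmas 5 and 11–13,
$$\Big\|\sum_{k(T)=k}{\rm eig}(T)^tE_T-\sum_{|S|=k}a_SF_S\Big\|=o(1).$$
Sum over $k\le K$, and bound the remaining levels by (6) and (7). Letting $n\to\infty$ and then $K\to\infty$ completes the proof. ∎

## 3 Distance to Equilibrium

We start with two simple bounds:
$$1-\frac6{\Lambda(t)}\le D(t)\le\Lambda(t).\tag{9}$$
The upper bound holds because $D(t)\le\mathbb P(U\ne\emptyset)$. For the lower bound, Chebyshev's inequality gives $\mathbb P(|U|\le\Lambda/2)\le4/\Lambda$, and Markov's inequality gives $\mathbb P(|B|>\Lambda/2)\le2/\Lambda$.

*Proof of Theorem 3(b).* Suppose first that $\Lambda(t)\le A$. The probability $\nu_t(\sigma)$ depends only on the set of fixed points of $\sigma$. So $\|\nu_t-\pi\|_{\rm TV}$ equals the distance between the laws of this set under $\nu_t$ and under $\pi$.

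Under $\pi$, the fixed point set is within $o(1)$ of $B$ in total variation, since both sets are exchangeable and both sizes converge to ${\rm Poi}(1)$. Conditionally on $U$ with $|U|\le\sqrt n$, the same argument on $[n]\setminus U$ shows that under $\nu_t$ the set is within $o(1)$ of $U\cup B$. As $\mathbb P(|U|>\sqrt n)=o(1)$, part (a) gives $d(t)=D(t)+o(1)$.

Now suppose that $\Lambda(t)>A$. Since $p_n>0$, there is a first integer $t'>t$ with $\Lambda(t')\le A$. Every $\gamma_j\le2$, so $\Lambda(t')\ge A/e^2$. By (9) and the previous case,
$$d(t)\ge d(t')\ge1-6e^2/A-o(1),\qquad D(t)\ge1-6/A.$$
Hence $|d(t)-D(t)|\le6e^2/A+o(1)$ at all times, and $A$ is arbitrary. ∎

*Proof of Corollary 4.* For $s>0$ we have $\Lambda(t_*+s/\gamma_*)\le e^{-s}$ and $\Lambda(t_*-s/\gamma_*)\ge e^s$. Also $1/\gamma_*\ge(n-1)/2$, so rounding is harmless. Theorem 3(b) and (9) now give the estimate for $t^{\rm mix}(\varepsilon)$, and hence a cutoff when $\gamma_*t_*\to\infty$.

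Conversely, suppose $\gamma_*t_*$ is bounded along a subsequence. Then $t^{\rm mix}(1/4)=O(1/\gamma_*)$ along it. The tableau with $S(T)=\{j\}$ has eigenvalue $1-\gamma_j$, so the standard relaxation time bound [11, Theorem 12.5] gives
$$t^{\rm mix}(\varepsilon)\ge(1/\gamma_*-1)\log(1/2\varepsilon).$$
For small $\varepsilon$ this rules out a cutoff. ∎

## 4 Biased One-sided Transpositions

Both alternatives in Corollary 4 occur. A useful identity is
$$\gamma_{j+1}-\gamma_j=j(p_{j+1}-p_j).\tag{10}$$
If $p_j$ is non-decreasing in $j$, then $\gamma_*=\gamma_2$. Lemma 6(c), which also holds for real $t$, then gives $1/n\le e^{-t_*\gamma_2}=O(n^{-1}\log n)$. So every such shuffle has a cutoff at time $\gamma_2^{-1}\log n$. If instead $w_j\propto2^{-j}$, then $\gamma_{n-r}\ge2^r\gamma_n$. In this case $\gamma_*t_*$ is bounded and there is no cutoff.

### 4.1 Power Weights

Let $w_j=j^\alpha/N_\alpha(n)$, where $N_\alpha(n)=\sum_{j\le n}j^\alpha$. As in [2], put $t_{n,\alpha}=N_\alpha(n)/n^\alpha$ for $\alpha\le1$, and $t_{n,\alpha}=N_\alpha(n)/N_{\alpha-1}(n)$ for $\alpha\ge1$. Define
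$$\tau_{n,\alpha}=\begin{cases}\log n-\log\log n-\log(1-\alpha)&\alpha<1,\\ \log n&\alpha=1,\\ \log n-\frac1\alpha\log\log n-\frac1\alpha\log(\alpha-1)+\log\Gamma(1+\frac1\alpha)&\alpha>1.\end{cases}$$

**Theorem 14.** *For fixed $\alpha,c\in\mathbb R$,*
$$\lim_{n\to\infty}d\big(t_{n,\alpha}(\tau_{n,\alpha}+c)\big)=\begin{cases}1-e^{-e^{-c}}&\alpha\ne1,\\ \|{\rm Poi}(1+e^{-c})-{\rm Poi}(1)\|_{\rm TV}&\alpha=1.\end{cases}$$

*Proof.* Write $s=t/t_{n,\alpha}=\tau_{n,\alpha}+c+o(1)$.

Suppose $\alpha<1$. Then $\gamma_n=1/t_{n,\alpha}$. By (10), $\gamma_{n-r}/\gamma_n-1$ is always at least $(1-\alpha)r/2n$, and is asymptotic to $(1-\alpha)r/n$ when $r=o(n)$. Dominated convergence gives
$$\Lambda(t)\sim\frac{ne^{-s}}{(1-\alpha)s}\to e^{-c}.$$

Suppose $\alpha>1$. Then $N_\alpha(n)\gamma_j=N_{\alpha-1}(n)+j^\alpha-N_{\alpha-1}(j)$. Therefore $t\gamma_j=s\big(1+(\alpha-1)(j/n)^\alpha+O(1/n)\big)$, and
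$$\Lambda(t)\sim ne^{-s}\int_0^\infty e^{-(\alpha-1)sx^\alpha}dx=\frac{ne^{-s}\,\Gamma(1+1/\alpha)}{((\alpha-1)s)^{1/\alpha}}\to e^{-c}.$$

In both cases these estimates also show that $\max_ja_j\to0$, and that $na_j\to0$ uniformly outside a set of $o(n)$ indices. With high probability $B$ misses that set. So the product in (1) tends to $e^{-e^{-c}}$ in probability, and Theorem 3(b) applies.

If $\alpha=1$, then $a_j=e^{-s}\sim e^{-c}/n$ for every $j\ge2$. The product in (1) then depends only on $|B\setminus\{1\}|$, and the Poisson limit of the binomial distribution gives the result. ∎

The case $\alpha=1$ is Teyssier's profile [17]. It is the only exponent for which that profile appears.

### 4.2 $k$-star Transpositions

The $k$-star shuffle of [1] has $h=1/n$, with $p_j=0$ for $j\le n-k$ and
$$p_j=p=\frac{2(n-1)}{nk(2n-k-1)}\qquad\text{for }j>n-k.$$

**Theorem 15.** *If $k/n\to\beta\in[0,1)$, then at time $t=(\log n+c)/(kp)$,*
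$$d(t)\to\big\|{\rm Poi}\big((1-\beta)(1+e^{-c})\big)-{\rm Poi}(1-\beta)\big\|_{\rm TV}.$$

*Proof.* For $2\le j\le n-k$ we have $\gamma_j=kp$, so $a_j\sim e^{-c}/n$. For $j>n-k$ we have $\gamma_j=np$, and these $a_j$ sum to $o(1)$. Replacing the latter by zero changes $D(t)$ by $o(1)$. The product in (1) then depends only on $|B\cap\{2,\dots,n-k\}|$, and we conclude as in the case $\alpha=1$ above. ∎

The case $\beta=0$ is proved in [1], where the limit for general $\beta<1$ is conjectured to be $\|{\rm Poi}(1+(1-\beta)e^{-c})-{\rm Poi}(1)\|_{\rm TV}$. That expression arises from ours by adding an independent ${\rm Poi}(\beta)$ variable to both sides. For $0<\beta<1$ this strictly reduces the distance, so the conjectured formula is too small. The total number of fixed points ignores the fact that the excess ones lie among the bottom $n-k$ cards.

## 5 One-sided $k$-transpositions

In the shuffle of Nestoridi, Peng and Wong [14], the right hand picks a uniform $j\in[n]$. Position $j$ is then exchanged, $k$ times in succession, with independent uniform positions in $[j]$. Thus
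$$P_{n,k}=\frac1n\sum_{j=1}^n\Pi_j^k,\qquad\Pi_j=\frac{id+X_j}j.$$
They prove total variation cutoff for $k=n^{o(1)}$ and ask for the profile. For $k=n^\beta$ with $0<\beta<1$ they prove an $\ell^2$ cutoff at $(1-\beta/2)n\log n$, and ask whether a total variation cutoff occurs, and at the same time. The next theorem answers both questions. In the second regime the total variation cutoff comes earlier, at $(1-\beta)n\log n$.

**Theorem 16.** *Let $1\le k=o(n)$ and $c\in\mathbb R$. For $P_{n,k}$ at time $t=n\big(\log(n/k)-\log\log(n/k)+c\big)$, both $d(t)$ and ${\rm sep}(t)$ tend to $1-e^{-e^{-c}}$.*

*Proof.* Run the shuffle for a Poisson number $N$ of steps with mean $ns=t\pm n^{2/3}$. We take the plus sign for the lower bound and the minus sign for the upper bound. In either case
$$s\to\infty,\qquad\frac{ks}n\to0,\qquad\frac{ne^{-s}}{ks}\to e^{-c}.$$
The numbers $N_j$ of times that the right hand picks $j$ are independent ${\rm Poi}(s)$ variables. Since the $\Pi_j$ commute, we may perform the shuffle in blocks $j=1,\dots,n$. Block $j$ consists of $kN_j$ exchanges of position $j$ with a uniform position in $[j]$.

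*Lower bound.* Let $J$ be the set of the top $\lceil n/(k\sqrt s)\rceil$ positions. Let $U_0$ be the set of cards in $J$ that neither hand ever picks. For $I\subseteq J$ of fixed size,
$$\begin{aligned}\mathbb P(I\subseteq U_0)&=\exp\Big(-s|I|-s\sum_{j\notin I}\Big[1-\Big(1-\frac{|I\cap[j]|}j\Big)^k\Big]\Big)\\&=\prod_{i\in I}\exp\Big(-s-(1+o(1))\frac{ks}n(n-i)+o(1)\Big).\end{aligned}$$
Since $|J|ks/n\to\infty$, the factorial moments of $|U_0|$ converge to those of ${\rm Poi}(e^{-c})$. A uniform permutation has a fixed point in $J$ with probability at most $|J|/n=o(1)$. As $d$ is non-increasing and $\mathbb P(N<t)\to0$, we get $\liminf d(t)\ge1-e^{-e^{-c}}$.

*Upper bound.* We use a version of Broder's marking scheme [4, Chapter 4]. All cards start unmarked. During block $j$, an unmarked card in position $j$ becomes marked when it is exchanged with itself or with a marked card.

All marked cards lie in $[j]$, so a newly marked card is placed uniformly among the marked positions. By induction, conditionally on $(N_j)$ and on the trajectories of the cards while unmarked, the marked cards are in uniform order. Let $Y_j$ count the unmarked cards in $[j]$ after block $j$, with $Y_0=0$. Then ${\rm sep}(N)\le\mathbb P(Y_n>0\mid N)$, and therefore
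$${\rm sep}(t)\,\mathbb P(N\le t)\le\mathbb P(Y_n>0).$$

Consider block $j$, with $m=kN_j$ exchanges, and suppose $Y_{j-1}=y\le j/s^2$. After $r$ exchanges, let $y_r$ count the unmarked cards below $j$, and let $\xi_r$ indicate that position $j$ holds an unmarked card. Then $y_0=y$, $\xi_0=1$ and $Y_j=y_m+\xi_m$. Given the past,
$$\mathbb P(\xi_{r+1}=1)=y_r/j,\qquad y_{r+1}=y_r-\xi_{r+1}(1-\xi_r).$$

We have $Y_j\le y+1$, with equality only if $\xi_1=\dots=\xi_m=1$. This has probability at most $\mathbb Es^{-2N_j}\le2e^{-s}$. Let $\Omega_j$ be the event that $Y_i\le i/s^2$ for all $i\le j$. Until this condition fails, $Y_j$ is dominated by the partial sums of independent Bernoulli$(2e^{-s})$ variables. The maximal inequality for their running averages gives $\mathbb P(\Omega_n^c)\le2s^2e^{-s}=o(1)$. The same domination gives $f_j:=\mathbb E[Y_j;\Omega_j]\le2je^{-s}$.

Return to block $j$, conditioning on $y$ and $m$, and put $\theta=1-s^{-2}$. For $r\ge1$,
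$$\mathbb E[y_r(1-\xi_r)]=\mathbb E[y_{r-1}(1-y_{r-1}/j)]\ge\theta\,\mathbb Ey_r.$$
Hence $\mathbb Ey_{r+1}\le(1-\theta/j)\mathbb Ey_r$. Also $\mathbb E\xi_m\le y/j$ when $m\ge1$. Averaging over $N_j$, we obtain uniformly for $n/2\le j\le n$ that
$$f_j\le e^{-s}+f_{j-1}\Big(\frac1j+\mathbb E(1-\theta/j)^{kN_j-1}\Big)\le e^{-s}+f_{j-1}\Big(1-(1-o(1))\frac{ks}n\Big).$$
Iterating from $f_{\lfloor n/2\rfloor}=O(ks)$ gives
$$f_n\le O(ks)\,e^{-ks/3}+(1+o(1))\frac{ne^{-s}}{ks}=e^{-c}+o(1).$$

Every card of $U_0$ is unmarked, so $Y_n\ge|U_0|$. The second moment of $|U_0|$ is bounded, so $\mathbb E[|U_0|;\Omega_n]\to e^{-c}$. Consequently
$$\mathbb P(Y_n>0)\le\mathbb P(\Omega_n^c)+\mathbb P(U_0\ne\emptyset)+\mathbb E[Y_n-|U_0|;\Omega_n]\le1-e^{-e^{-c}}+o(1).$$
Since $d\le{\rm sep}$, the theorem follows. ∎

## Appendix: Idempotent Analysis

We prove Lemmas 5 and 11. Both rest on a recursion that builds eigenvectors one box at a time, in the spirit of the lifting constructions of Dieker and Saliola [6] and of [2]. Our purpose is to control the size of these eigenvectors.

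Call an orthogonal $S_n$-module $\mathcal W$ *$k$-graded* if it has an orthogonal decomposition $\mathcal W=\bigoplus_I\mathcal W_I$, over the $k$-subsets $I$ of $[n]$, with two properties:

- $\sigma\mathcal W_I=\mathcal W_{\sigma I}$ for all $\sigma$;
- permutations fixing $I$ pointwise act trivially on $\mathcal W_I$.

Such a module is induced from $S_k\times S_{n-k}$, with the second factor acting trivially. By Pieri's rule (see [16]), every constituent $S^\lambda$ has $\lambda_1\ge n-k$. If $\lambda_1=n-k$, the multiplicity of $S^\lambda$ equals that of $S^{\bar\lambda}$ in $\mathcal W_{[k]}$.

Let $T$ have level $k$, let $v=\sum_Iv_I\in E_T\mathcal W$, and let $T^-$ be $T$ with the entry $n$ removed. Write $v=v^0+v^1$, where $v^1$ collects the components with $n\in I$. As modules for $S_{n-1}$, the sum of the $\mathcal W_I$ with $n\notin I$ is $k$-graded, and the sum of those with $n\in I$ is $(k-1)$-graded. Both $v^0$ and $v^1$ are fixed by $E_{T^-}$. There are two cases.

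1. If $n$ is in the first row of $T$, then $T^-$ has level $k$. A $(k-1)$-graded module has no constituent of that level, so $v^1=0$.
2. Otherwise $T^-$ has level $k-1$, and $c_n\le k-2$. For $n\notin I$, the $I$-component of the equation $X_nv=c_nv$ reads
$$(n-1-k-c_n)\,v_I=-\sum_{i\in I}(i\,n)\,v_{(I\setminus\{i\})\cup\{n\}}.\tag{11}$$

**Lemma 17.** *If $\mathcal W$ is $k$-graded, $T$ has level $k$ and $v\in E_T\mathcal W$, then $\sum_I|v_I|_2\le3^k|v|_2$.*

*Proof.* The case $k=0$ is trivial. If $n<3k$, then Cauchy–Schwarz suffices, since $\binom nk^{1/2}\le2^{3k/2}\le3^k$. Otherwise we use induction on $n$. Case 1 is immediate.

In case 2, each $k$-set containing $n$ appears on the right of (11) for exactly $n-k$ pairs $(I,i)$. Hence
$$\sum_{I\not\ni n}|v_I|_2\le\frac{n-k}{n-2k+1}\sum_{I\ni n}|v_I|_2\le2\sum_{I\ni n}|v_I|_2.$$
By the inductive hypothesis for $v^1$, the last sum is at most $3^{k-1}|v|_2$. ∎

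*Proof of Lemma 5.* Take the $k$-graded module with $\mathcal W_{[k]}=S^{\bar\lambda}$. It contains $S^\lambda$, so $d_\lambda\le\binom nkd_{\bar\lambda}$. For a unit vector $v\in E_T\mathcal W$ and a uniform permutation $\sigma$, we have $\|E_T\|=d_\lambda\mathbb E|\langle\sigma v,v\rangle|$.

Conditionally on $\sigma I=I'$, the restriction of $\sigma$ to $I$ is a uniform bijection onto $I'$. Schur orthogonality therefore gives
$$\mathbb E\big[\langle\sigma v_I,v_{I'}\rangle^2\,\big|\,\sigma I=I'\big]=\frac{|v_I|_2^2\,|v_{I'}|_2^2}{d_{\bar\lambda}}.$$
Since $\langle\sigma v,v\rangle=\sum_I\langle\sigma v_I,v_{\sigma I}\rangle$, Lemma 17 yields
$$\|E_T\|\le\frac{d_\lambda}{\binom nk\sqrt{d_{\bar\lambda}}}\Big(\sum_I|v_I|_2\Big)^2\le9^k\sqrt{d_{\bar\lambda}}.\qquad∎$$

*Proof of Lemma 11.* Let $\mathcal F_{n,k}$ be the module of real functions on $k$-tuples with distinct entries in $[n]$, extended by zero to $[n]^k$. It is $k$-graded, and each component is a regular representation of $S_k$. Hence $E_T\mathcal F_{n,k}$ has dimension $d_{\bar\lambda}$ when $T$ has level $k$ and shape $\lambda$. By Lemma 17, its elements satisfy $|v|_1=O(|v|_2)$.

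Put $s=\min S$. For an ordering $\mathbf s$ of $S$, let $g_{\mathbf s}=g_{s_1}\otimes\dots\otimes g_{s_k}$. We claim that if $S(T)=S$, $s>3k$ and $v\in E_T\mathcal F_{n,k}$, then
$$\Big|v-\sum_{\mathbf s}v(\mathbf s)g_{\mathbf s}\Big|_1=O(|v|_2/s),\tag{12}$$
with a constant depending only on $k$. We use induction on $k$, the case $k=0$ being trivial.

Let $j=\max S$. By case 1, $v$ is supported on tuples from $[j]$, so we may assume $n=j$. Let $v^{(r)}\in E_{T^-}\mathcal F_{j-1,k-1}$ be obtained from $v$ by fixing coordinate $r$ to be $j$. Write $\mathbf x_{-r}$ for $\mathbf x$ without its $r$-th coordinate, and define
$$\tilde v(\mathbf x)=\sum_rv^{(r)}(\mathbf x_{-r})\,g_j(x_r).$$
We compare $v$ and $\tilde v$ on three kinds of tuple.

- On tuples containing $j$, they agree.
- On tuples of distinct entries from $[j-1]$, equation (11) gives $v(\mathbf x)=-(j+O(1))^{-1}\sum_rv^{(r)}(\mathbf x_{-r})$. The function $\tilde v$ is given by the same expression with denominator $j-1$.
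- On tuples from $[j-1]$ with a repeated entry, $v=0$, and $|\tilde v|$ sums to at most $\frac{k-1}{j-1}\sum_r|v^{(r)}|_1$.

Thus $|v-\tilde v|_1=O(|v|_2/j)$. Applying the inductive hypothesis to each $v^{(r)}$, and using $|g_j|_1=2$, proves (12).

Since $s>k$, every standard tableau of size $k$ occurs, after relabelling, as the lower part of exactly one $T$ with $S(T)=S$. So $E_S\mathcal F_{n,k}$ has dimension $\sum_{\mu\vdash k}d_\mu^2=k!$. Choose an orthonormal basis $(v_b)$ of this space, with each vector in some $E_T\mathcal F_{n,k}$. Let $Y$ be the square matrix with entries $v_b(\mathbf s)$.

The vectors $g_{\mathbf s}$ are mutually orthogonal and have squared length $1+O(1/s)$. So (12) shows that $Y^{\sf T}Y$ is within $O(1/s)$ of the identity matrix. The same is then true of $YY^{\sf T}$. Using (12) once more,
$$\Big|\sum_bv_b\otimes v_b-\sum_{\mathbf s}g_{\mathbf s}\otimes g_{\mathbf s}\Big|_1=O(1/s).\tag{13}$$

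For each $v_b\in E_T\mathcal F_{n,k}$, the identity $n!E_T(\sigma)=d_\lambda\langle\sigma v_b,v_b\rangle$ can be written as
$$E_T=\frac{d_\lambda}{k!\binom nk}\sum_{\mathbf x,\mathbf y}v_b(\mathbf x)v_b(\mathbf y)\,u_{\mathbf{xy}}.$$
Average this over the $d_{\bar\lambda}$ basis vectors belonging to $T$. The hook length formula gives $d_\lambda=\binom nkd_{\bar\lambda}(1+O(1/n))$. Summing over $T$ and applying (13), we find that $E_S$ is within $O(1/s)$ of
$$\frac1{k!}\sum_{\mathbf s}\sum_{\mathbf x,\mathbf y}g_{\mathbf s}(\mathbf x)g_{\mathbf s}(\mathbf y)\,u_{\mathbf{xy}}=Z(V_i:i\in S).\qquad∎$$
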